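\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{Lem}[Teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Rem}[Teo]{Remark}

\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{Stable norms and relative growth on the group of contactomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eliashberg and Polterovich showed that the relative growth of the geodesic flow of a Riemannian $n$-torus, with respect to a loop of translations, is at least the stable norm of the loop. We prove that equality holds for every metric if $n\neq 3$. For $n\geq 4$ we also compute the relative growth with respect to shears, and we determine it up to the factor $(\sqrt n+1)/(\sqrt n-1)$ with respect to any flat geodesic flow.
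\end{abstract}

\section{Introduction}

The rotation number of a circle diffeomorphism can be found either by following one orbit, or by asking which iterates of the map lie above which integer translations. In higher dimension these two procedures give rise to different theories. The first leads to rotation vectors, the stable norm and Mather's minimal action. The second was developed by Eliashberg and Polterovich \cite{EP}, who introduced a partial order on the universal cover of the group of contactomorphisms and derived from it the {\it relative growth} $\gamma(f,g)$. This is the asymptotic number of iterates of $f$ needed to dominate each iterate of $g$ (see section \ref{secorder}).

The calculation of $\gamma(f,g)$ in geometric or dynamical terms is one of the two problems posed in their paper \cite[Problem 1.2.B]{EP}. Their main example is the space of co-oriented contact elements of $\T^n$. They compute $\gamma(f,g)$ when both Hamiltonians depend only on the momenta \cite[Theorem 1.5.A]{EP}. When $f$ is the time-one map of the geodesic flow of an arbitrary metric, and $\tau_e$ is the loop of translations in a class $e\in\Z^n$, they prove that $\gamma(f,\tau_e)$ is at least the stable norm of $e$ \cite[Theorem 1.6.E]{EP}.

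Relative growth has since been studied in connection with the contact Banach--Mazur distance by Rosen and Zhang \cite{RZ}, and estimated in terms of generating Hamiltonians by Nakamura \cite[Section 2.6]{Nakamura}. The stable norm has been interpreted as a symplectic homogenization by Viterbo \cite{Viterbo}. As far as we know, however, it has remained open whether the inequality of Eliashberg and Polterovich is sharp. The difficulty is that the stable norm may be decided by a few short closed geodesics, whereas an inequality in the group requires a contact isotopy which is non-negative at every point.

We show here that equality holds for every metric on $\T^n$, provided that $n\neq3$ (Theorem \ref{thmA}). As a consequence we obtain the asymptotic contact Hofer norm of these loops (Corollary \ref{corHofer}). For $n\geq4$ we go beyond loops. We give an exact formula when $g$ is generated by a convex function of $n-1$ of the momenta (Theorem \ref{thmB}) or is a shear (Corollary \ref{corshear}). When $g$ is any flat geodesic flow, the stable norm determines $\gamma(f,g)$ up to a factor which is independent of the metrics and tends to $1$ as $n\to\infty$ (Theorem \ref{thmC}). We do not settle the case $n=3$, where minimizing geodesics can be knotted, nor that of two arbitrary geodesic flows.

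The proofs rely on writing a Hamiltonian as an average of commuting pieces and applying a different conjugation to each piece. Averaging over conjugates is familiar in Hofer geometry, from Sikorav's argument (see Polterovich and Siburg \cite{PS}) and from Polterovich's work on Hamiltonian loops \cite{Polterovich}. The way in which we stagger the exceptional sets of the pieces goes back to the covers used by Kolmogorov and Ostrand \cite{Ostrand}. All our lower bounds come from \cite{EP}.

\section{The partial order on the group of contactomorphisms}\label{secorder}

Throughout, $n\geq 2$, $\T=\R/\Z$, and $|\cdot|$ is the Euclidean norm. We write $(q,p)$ for the coordinates on $T^*\T^n$.

\subsection{The order}

The symplectization of the space of co-oriented contact elements of $\T^n$ is the complement of the zero section in $T^*\T^n$. A {\it contact Hamiltonian} is a smooth function $G$ on this set, possibly time-dependent, which is positively homogeneous of degree one in $p$. Its flow, given by $\dot q=\partial_pG$ and $\dot p=-\partial_qG$, is complete. It defines a path $\varphi_G^t$ in the universal cover $\cD$ of the identity component of the group of contactomorphisms.

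For $f,g\in\cD$ we write $f\geq g$ if $fg^{-1}$ is generated by a non-negative contact Hamiltonian. We shall use the following facts from \cite[Theorem 1.3.B and Section 1.4]{EP}:
\begin{itemize}
\item the relation $\geq$ is a bi-invariant partial order on $\cD$;
\item if $G_t\leq G'_t$ for $t\in[0,T]$, then $\varphi_G^T\leq\varphi_{G'}^T$;
\item an element $f$ generated by a strictly positive Hamiltonian is a {\it dominant}, that is, $f\neq1$ and every element of $\cD$ lies below some positive power of $f$.
\end{itemize}

A vector field $U$ on $\T^n$ gives the contact Hamiltonian $P_U(q,p)=p\cdot U(q)$, which generates the cotangent lift of its flow. For a constant field $v\in\R^n$ we set $\tau_v:=\varphi^1_{P_v}$. If $v\in\Z^n$, this is the class of a loop of translations.

\subsection{The relative growth}

\begin{Def}[{\bf Relative growth}]
For a dominant $f$ and any $g\in\cD$,
$$
\gamma(f,g):=\lim_{k\to+\infty}\frac1k\,\min\{j\in\Z:\ f^j\geq g^k\}.
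$$
\end{Def}

The limit exists and is finite \cite[Section 1.1]{EP}. From now on we fix a Riemannian metric $\rho$ on $\T^n$. We let $H(q,p)=|p|_\rho$ be the Hamiltonian of its geodesic flow, we put $f=\varphi_H^1$, and we choose $C_0$ such that $|p|\leq C_0H$. For an autonomous contact Hamiltonian $G$ and $t\geq0$ we define
$$
a_G(t):=\min\{j\in\Z:\ f^j\geq\varphi_G^t\},\qquad \Gamma(G):=\gamma(f,\varphi_G^1).
$$
If $C$ is an integer with $|G|\leq CH$, then $\varphi_G^s\leq f^C$ for $|s|\leq1$. Hence $|a_G(t)-a_G(\lfloor t\rfloor)|\leq C$, and $a_G(t)/t\to\Gamma(G)$ as $t\to+\infty$ through real values.

\begin{Lem}\label{lemprop}
Let $G,G'$ be autonomous contact Hamiltonians and let $\lambda\geq0$.
\begin{itemize}
\item[{\rm(1)}] If $G\leq G'$, then $\Gamma(G)\leq\Gamma(G')$. If $G\leq\lambda H$, then $\Gamma(G)\leq\lambda$.
\item[{\rm(2)}] $\Gamma(\lambda G)=\lambda\Gamma(G)$.
\item[{\rm(3)}] $\Gamma(G\circ\psi)=\Gamma(G)$ for all $\psi\in\cD$.
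\item[{\rm(4)}] If $\{G,G'\}=0$, then $\Gamma(G+G')\leq\Gamma(G)+\Gamma(G')$.
\end{itemize}
\end{Lem}

\begin{proof}
In (1) we have, respectively, $a_G\leq a_{G'}$ and $a_G(t)\leq\lceil\lambda t\rceil$. In (2) we have $a_{\lambda G}(t)=a_G(\lambda t)$. For (3), choose $k$ with $\psi^{\pm1}\leq f^k$. Since $\varphi^t_{G\circ\psi}=\psi^{-1}\varphi_G^t\psi$, we get $|a_{G\circ\psi}-a_G|\leq2k$. In (4) we have $\varphi^t_{G+G'}=\varphi_G^t\varphi_{G'}^t$, and so $a_{G+G'}\leq a_G+a_{G'}$.
\end{proof}

Let us call a vector field $U$ {\it slow} if there is a diffeomorphism $\chi$ of $\T^n$, isotopic to the identity, such that $|\chi_*U|_\rho\leq1$ everywhere. In that case $P_{\chi_*U}\leq H$, and $P_U$ is the composition of $P_{\chi_*U}$ with the cotangent lift of $\chi$. By (1) and (3),
\begin{equation}\label{eqslow}
\Gamma(P_U)\leq1\qquad\text{for every slow vector field } U.
\end{equation}

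Hamiltonians which depend only on $p$ commute with one another. If two of them satisfy $|G-G'|\leq\e|p|$, then (1) and (4) give
\begin{equation}\label{eqlip}
|\Gamma(G)-\Gamma(G')|\leq C_0\,\e.
\end{equation}
Therefore $\Gamma$ extends by continuity to all continuous functions of $p$ which are positively homogeneous of degree one. The extension is monotone, subadditive and positively homogeneous, and it satisfies (\ref{eqlip}).

In particular, $\Gamma$ is defined on the support function $h_K(p)=\max_{v\in K}p\cdot v$ of any non-empty compact convex set $K\subset\R^n$, and $\Gamma(h_K)$ is continuous in $K$ for the Hausdorff distance. If $K=\{v\}$, then $\Gamma(h_K)=\gamma(f,\tau_v)$. If $K$ is the unit ball of a flat metric, then $h_K$ generates the geodesic flow of that metric.

\section{Length minimizing properties of metrics on the torus}\label{secstable}

For $e\in\Z^n={\rm H}_1(\T^n;\Z)$, let $\ell(e)$ be the least $\rho$-length of a closed curve in the class $e$.

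\begin{Def}[{\bf Stable norm}]
The stable norm of $\rho$ is the unique norm $\|\cdot\|$ on $\R^n$ such that $\|e\|=\lim_{k\to+\infty}\ell(ke)/k$ for all $e\in\Z^n$.
\end{Def}

See Gromov \cite[Chapter 4]{Gromov} for details. The link with the previous section is the following.

\begin{Teo}[Theorem 1.6.E in Eliashberg and Polterovich \cite{EP}]\label{thmEP}
For every $e\in\Z^n$ one has $\gamma(f,\tau_e)\geq\|e\|$.
\end{Teo}

By homogeneity and continuity, $\Gamma(P_v)\geq\|v\|$ for all $v\in\R^n$. Since $h_K\geq P_v$ for $v\in K$, it follows that
\begin{equation}\label{eqlower}
\Gamma(h_K)\geq\max_{v\in K}\|v\|
\end{equation}
for every non-empty compact convex set $K$.

We shall need two elementary facts about short loops. The first allows us to work with primitive classes.

\begin{Lem}\label{lemprim}
Let $2\leq r\leq n$, and let $v\in\R^r\times\{0\}$ satisfy $\|v\|<1$. Then $v$ is a limit of vectors $e/L$, where $e\in\Z^r\times\{0\}$ is primitive and $L>\ell(e)$.
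\end{Lem}

\begin{proof}
We may assume that $v$ is rational and non-zero. For a suitable large integer $k$, the vector $u=kv$ is integral and $\ell(u)<k$. Choose a basis $u_1,\dots,u_r$ of $\Z^r\times\{0\}$ such that $u$ is a multiple of $u_1$. Then $e_j=ju+u_2$ is primitive. Going $j$ times around a shortest loop in the class $u$, and once around a fixed loop in the class $u_2$ with the same base point, shows that $\ell(e_j)\leq j\ell(u)+C$. Thus $\ell(e_j)<jk$ for large $j$, and $e_j/(jk)\to v$.
\end{proof}

The second straightens the short loops. It is the reason why dimension three is excluded from Theorem \ref{thmA}.

\begin{Lem}\label{lemstraight}
Let $e_1,\dots,e_m\in\Z^n$ be primitive, let $L_j>\ell(e_j)$, and let $Z_j=\{q_j+te_j:\ t\in\T\}$ be pairwise disjoint circles in $\T^n$. Assume either that $n\geq4$, or that $n=2$ and $m=1$. Then there is a diffeomorphism $\chi$ of $\T^n$, isotopic to the identity, such that $|e_j/L_j|_{\chi^*\rho}<1$ along $Z_j$ for every $j$.
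\end{Lem}

\begin{proof}
Let $c_j:\T\to\T^n$ be a shortest loop in the class $e_j$, parametrized with constant speed $\ell(e_j)<L_j$.

Suppose that $n\geq4$. After a $C^1$-small perturbation, the $c_j$ are disjoint embeddings with $|\dot c_j|_\rho<L_j$. By general position, homotopic embeddings of a closed $1$-manifold into a manifold of dimension at least four are isotopic, and the isotopy extends to an ambient one (see Hirsch \cite[Chapter 8]{Hirsch}). Hence there is $\chi$, isotopic to the identity, with $\chi(q_j+te_j)=c_j(t)$ for all $j$ and $t$.

Suppose that $n=2$. A shortest loop in a primitive class is simple (Freedman, Hass and Scott \cite{FHS}), and homotopic essential simple loops on an oriented surface are ambient isotopic (see Farb and Margalit \cite[Section 1.2]{FM}). So again there is such a $\chi$.

In both cases $|e_j|_{\chi^*\rho}=|\dot c_j|_\rho<L_j$ along $Z_j$.
\end{proof}

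\section{Main results}\label{secmain}

Theorem \ref{thmEP} leaves the following case of \cite[Problem 1.2.B]{EP} undecided.

\medskip
\noindent{\bf Question:} is $\gamma(f,\tau_e)$ equal to $\|e\|$ for every metric $\rho$?
\medskip

Our first result gives a positive answer in all dimensions but one. For $n=1$ the answer is contained in \cite[Example 1.6.B]{EP}.

\begin{Teo}\label{thmA}
Let $n\neq3$, and let $f$ be the time-one map of the geodesic flow of any Riemannian metric on $\T^n$. Then
$$
\gamma(f,\tau_v)=\|v\|\qquad\text{for all } v\in\R^n.
$$
\end{Teo}

The same proof applies to the contact Hofer norm of Shelukhin \cite{Shelukhin}. For the contact form defined by $\rho$, this is the subadditive function on $\cD$ given by
$$
\nu(g):=\inf\Big\{\int_0^1\max\frac{|G_t|}{H}\,dt:\ \varphi_G^1=g\Big\}.
$$

\begin{Cor}\label{corHofer}
If $n\neq3$, then $\lim_{k\to+\infty}\nu(\tau_v^k)/k=\|v\|$ for all $v\in\R^n$.
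\end{Cor}

Next we replace the single vector $v$ by a convex set.

\begin{Teo}\label{thmB}
Let $n\geq4$, and let $K$ be a non-empty compact convex set contained in a linear hyperplane of $\R^n$. Then
$$
\Gamma(h_K)=\max_{v\in K}\|v\|.
$$
\end{Teo}

\begin{Cor}\label{corshear}
Let $n\geq4$ and let $v:\T\to\R^{n-1}\times\{0\}$ be smooth. Let $g\in\cD$ be the lift of the isotopy $q\mapsto q+t\,v(q_n)$, $t\in[0,1]$. Then $\gamma(f,g)=\max_{y\in\T}\|v(y)\|$.
\end{Cor}

Finally, we compare two geodesic flows, one of which is flat.

\begin{Teo}\label{thmC}
Let $n\geq4$, and let $g$ be the time-one map of the geodesic flow of a translation invariant metric $\rho_0$ on $\T^n$. Put $\Lambda:=\max_{v\neq0}\|v\|/|v|_{\rho_0}$. Then
$$
\Lambda\ \leq\ \gamma(f,g)\ \leq\ \frac{\sqrt n+1}{\sqrt n-1}\;\Lambda .
$$
\end{Teo}

\begin{Rem}
No bound of this kind can be obtained from a single conjugation followed by a pointwise comparison of Hamiltonians. Indeed, let $G=|p|_{\rho_0}$ and suppose that $G\circ\psi\leq\lambda H$. Then $\psi$ maps $\{H\leq1\}$ into $\{G\leq\lambda\}$, so that ${\rm Vol}(\rho)\leq\lambda^n\,{\rm Vol}(\rho_0)$. On the other hand, if $\rho$ agrees with $\rho_0$ along the $n$ coordinate circles and is very large away from them, then $\Lambda$ stays bounded while ${\rm Vol}(\rho)$ is as large as we wish.
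\end{Rem}

\subsection{Proof of Theorem \ref{thmA}}

A short loop tells us that motion is cheap in a thin tube. We shall write a multiple of a constant vector field as a sum of commuting fields, each of which can be compressed into that tube. The following lemma ensures that almost nothing is lost in the process.

\begin{Lem}\label{lemcover}
Let $N>d\geq1$, and let $D$ be a neighborhood of $0$ in $\T^d$. There are smooth functions $b_1,\dots,b_N:\T^d\to[0,1]$ and diffeomorphisms $\kappa_1,\dots,\kappa_N$ of $\T^d$, isotopic to the identity, such that
$$
b_1+\dots+b_N=N-d\qquad\text{and}\qquad\kappa_i(\supp b_i)\subset D.
$$
\end{Lem}

\begin{proof}
Let $\beta:\T\to[0,1]$ be smooth, equal to $0$ near $0$ and equal to $1$ outside the arc $(-\frac1{2N},\frac1{2N})$. Put $\tilde b_i(z)=\prod_{r=1}^d\beta(z_r-i/N)$. For given $z$ and $r$, at most one index $i$ has $\beta(z_r-i/N)\neq1$. Hence $\sum_i\tilde b_i\geq N-d$, and the functions $b_i=(N-d)\,\tilde b_i/\sum_k\tilde b_k$ take values in $[0,1]$ and have the required sum.

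The support of $b_i$ lies in a product of proper closed arcs. Any such arc can be moved into a given neighborhood of $0$ by an orientation preserving diffeomorphism of $\T$. We take for $\kappa_i$ a product of these diffeomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By (\ref{eqlower}) and homogeneity, it is enough to show that $\Gamma(P_v)\leq1$ whenever $\|v\|<1$. By Lemma \ref{lemprim} and (\ref{eqlip}), we may assume that $v=e/L$, with $e$ primitive and $L>\ell(e)$.

Choose integral linear coordinates $(\theta,z)\in\T\times\T^{n-1}$ in which $e=\partial_\theta$. Lemma \ref{lemstraight} gives a diffeomorphism $\chi$, isotopic to the identity, and a neighborhood $D$ of $0$ in $\T^{n-1}$, such that $|v|_{\chi^*\rho}\leq1$ on $\T\times D$.

Apply Lemma \ref{lemcover} with $d=n-1$, and set $U_i=b_i(z)\,v$. The diffeomorphism ${\rm id}\times\kappa_i$ sends $U_i$ to the field $b_i(\kappa_i^{-1}z)\,v$. This field is supported in $\T\times D$, so its norm for $\chi^*\rho$ is at most $1$. Thus $U_i$ is slow, and $\Gamma(P_{U_i})\leq1$ by (\ref{eqslow}).

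The Hamiltonians $P_{U_i}=b_i(z)\,p_\theta/L$ commute, and their sum is $(N-d)P_v$. By Lemma \ref{lemprop} (2) and (4),
$$
(N-d)\,\Gamma(P_v)\leq\sum_{i=1}^N\Gamma(P_{U_i})\leq N.
$$
Letting $N\to+\infty$ we obtain $\Gamma(P_v)\leq1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corHofer}]
For autonomous $G$ let $\Gamma'(G):=\lim_{t\to+\infty}\nu(\varphi_G^t)/t$. Since $\nu$ is subadditive, this limit exists and satisfies (2), (3) and (4) of Lemma \ref{lemprop}. Moreover $\Gamma'(G)\leq\lambda$ whenever $|G|\leq\lambda H$. These properties suffice for (\ref{eqslow}), (\ref{eqlip}) and the upper bound just proved, so $\Gamma'(P_v)\leq\|v\|$.

Conversely, $\nu(g)<s$ implies $g\leq\varphi_H^s$, because $G_t\leq(\max|G_t|/H)\,H$. Hence $\Gamma'(P_v)\geq\Gamma(P_v)=\|v\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

In this section we write $q=(x,y)\in\T^{n-1}\times\T$ and $p=(\xi,\eta)\in\R^{n-1}\times\R$, and we identify $\R^{n-1}$ with $\R^{n-1}\times\{0\}$.

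The previous argument can be carried out in several disjoint slabs at once, with a different direction in each slab. This gives a bound for a shear. To pass from a shear to a support function, we use conjugations which depend on $\xi$ and which send most values of $y$ to the slabs that are best for that $\xi$. We begin with this second step.

\begin{Prop}\label{propshear}
Let $v:\T\to\R^{n-1}$ be smooth, let $S(\xi,y)=\xi\cdot v(y)$, and let $K$ be the convex hull of $v(\T)$. Then $\Gamma(S)=\Gamma(h_K)$.
\end{Prop}

\begin{proof}
Write $h=h_K$, which is a function of $\xi$ alone. Every smooth homogeneous $G(p)\geq h$ satisfies $G\geq S$, so $\Gamma(S)\leq\Gamma(h)$. Let us prove the opposite inequality. Put $M=\max|v|$, so that $|S|\leq M|\xi|$ and $|h|\leq M|\xi|$, and fix $\e>0$.

\medskip
\noindent{\it Step 1: reparametrization of the circle.}
Choose distinct points $y_1,\dots,y_m\in\T$ such that every value of $v$ is within $\e/3$ of some $v(y_j)$. Choose disjoint closed arcs $I_j$ around them on which $|v-v(y_j)|\leq\e/3$. The open cones
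$$
O_j=\{\xi\neq0:\ \xi\cdot v(y_j)>h(\xi)-\tfrac23\e|\xi|\}
$$
cover $\R^{n-1}\setminus\{0\}$, and $S\geq h-\e|\xi|$ on $O_j\times I_j$. Let $\lambda_j(\xi)$ be a smooth partition of unity subordinate to these cones and homogeneous of degree zero. Let $\mu_j$ be a smooth probability density on $\T$ supported in $I_j$.

Fix a positive integer $N\geq2Mm/\e$, and consider the positive probability densities
$$
\mu_\xi(y)=\frac1{2N}+\Big(1-\frac1{2N}\Big)\sum_{j=1}^m\lambda_j(\xi)\,\mu_j(y).
$$
Let $\sigma_\xi:\R\to\R$ be the inverse of $y\mapsto\int_0^y\mu_\xi$. It is the lift of a circle diffeomorphism, and it depends smoothly on $\xi/|\xi|$. For $i=1,\dots,N$ and $\xi\neq0$ we set
$$
\sigma_{\xi,i}(y)=\sigma_\xi(y+i/N),\qquad A_i(\xi,y)=S(\xi,\sigma_{\xi,i}(y)).
$$

Given $\xi$, remove from $\T$ those arcs $I_j$ for which $\lambda_j(\xi)>0$. What remains is a union of at most $m$ arcs, on which $\mu_\xi=1/(2N)$. Their preimages under $\sigma_\xi$ have length at most $1/(2N)$, so each preimage contains at most one of the points $y+i/N$. Consequently, for each $y$, the inequality $A_i\geq h-\e|\xi|$ holds for all but at most $m$ indices $i$. For the remaining indices we have $A_i\geq h-2M|\xi|$. By the choice of $N$,
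\begin{equation}\label{eqsum}
\sum_{i=1}^NA_i(\xi,y)\ \geq\ N\big(h(\xi)-2\e|\xi|\big).
\end{equation}

\medskip
\noindent{\it Step 2: truncated conjugations.}
The maps $\sigma_{\xi,i}$ are not defined at $\xi=0$, so a truncation is needed. What matters is that its cost does not depend on where we truncate.

Let $w_{i,s}(\xi,y)$ be the time-dependent vector field on $\T$ which generates the isotopy $y\mapsto(1-s)y+s\,\sigma_{\xi,i}(y)$, $s\in[0,1]$. It is smooth for $\xi\neq0$ and homogeneous of degree zero in $\xi$. Hence there is a constant $C_1$ such that
$$
|w_{i,s}|\leq C_1,\qquad|\partial_yw_{i,s}|\leq C_1,\qquad|\partial_yA_i|\leq C_1|\xi|.
$$
Let $\zeta:\R\to[0,1]$ be smooth, compactly supported and equal to $1$ near $[-1,1]$. For $R>0$ define
$$
W^R_{i,s}=\zeta\Big(\frac{\eta}{R|\xi|}\Big)\,w_{i,s}(\xi,y)\,\eta .
$$
Extended by zero to $\{\xi=0,\ \eta\neq0\}$, this is a smooth contact Hamiltonian. Let $\psi_i^R\in\cD$ be its time-one map. Since $|W^R_{i,s}|\leq C_0C_1H$, we have $(\psi_i^R)^{\pm1}\leq f^{k}$ with $k=\lceil C_0C_1\rceil$. Putting $A_i^R=S\circ\psi_i^R$, we get
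\begin{equation}\label{eqcost}
\varphi^T_{A_i^R}=(\psi_i^R)^{-1}\,\varphi_S^T\,\psi_i^R\ \leq\ f^{\,a_S(T)+2k}\qquad\text{for all } R,T>0.
\end{equation}

The function $W^R_{i,s}$ is independent of $x$, so $\psi_i^R$ preserves $\xi$ and commutes with translations in $x$. It follows that $|A_i^R|\leq M|\xi|$, that $A_i^R$ is independent of $x$, and that its flow preserves $\xi$.

In the region $\{|\eta|\leq R|\xi|\}$, the flow of $W^R_{i,s}$ satisfies $\dot y=w_{i,s}$ and $\dot\eta=-\eta\,\partial_yw_{i,s}$. A trajectory starting in
$$
\Omega_R:=\{|\eta|<\exp(-C_1)\,R\,|\xi|\}
$$
therefore stays in that region up to time one, and its $y$ coordinate is moved by $\sigma_{\xi,i}$. Thus $A_i^R=A_i(\xi,y)$ on $\Omega_R$. In particular, inside $\Omega_R$ the flow of $A_i^R$ preserves $y$ as well as $\xi$, and it satisfies $|\dot\eta|\leq C_1|\xi|$.

\medskip
\noindent{\it Step 3: composition.}
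Given $T>0$, choose $R$ such that $\exp(-C_1)R>N+NC_1T$. Write $\phi_i^t=\varphi^t_{A_i^R}$. The path $\phi_1^t\cdots\phi_N^t$ is generated by
$$
B_t=\sum_{i=1}^NA_i^R\circ(\phi_1^t\cdots\phi_{i-1}^t)^{-1}.
$$
We claim that
\begin{equation}\label{eqB}
B_t\geq N\big(h-2\e|p|\big)\qquad\text{for } t\in[0,T].
\end{equation}
Consider first a point where $|\eta|\leq N|\xi|$. By the choice of $R$, following at most $N$ of the flows $\phi_i$ backwards, each for a time at most $T$, never takes us out of $\Omega_R$. So $\xi$ and $y$ do not change, $B_t=\sum_iA_i(\xi,y)$, and (\ref{eqB}) follows from (\ref{eqsum}). At a point where $|\eta|>N|\xi|$ we have $|\xi|\leq|p|/N$, and then
$$
B_t\geq-NM|\xi|\geq N\big(h-2M|\xi|\big)\geq N\big(h-\e|p|\big).
$$
This proves the claim.

Now choose, independently of $T$, a contact Hamiltonian $G(p)$ with $h-3\e|p|\leq G\leq h-2\e|p|$. From (\ref{eqB}) and (\ref{eqcost}) we obtain
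$$
\varphi_G^{NT}=\varphi_{NG}^T\ \leq\ \phi_1^T\cdots\phi_N^T\ \leq\ f^{\,N(a_S(T)+2k)}.
$$
Hence $a_G(NT)\leq N(a_S(T)+2k)$. Neither $N$ nor $k$ depends on $T$, so dividing by $NT$ and letting $T\to+\infty$ gives $\Gamma(G)\leq\Gamma(S)$. By (\ref{eqlip}) we conclude that $\Gamma(h)\leq\Gamma(S)+3C_0\e$, and $\e$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
In view of (\ref{eqlower}), only the upper bound has to be proved. Both sides are continuous in $K$, so we may assume that the hyperplane is rational. After an integral linear change of coordinates it is $\R^{n-1}$. By homogeneity, it suffices to show that $\Gamma(h_K)\leq1$ when $\max_K\|\cdot\|<1$.

Such a $K$ is a limit of convex hulls of finitely many of its points. By Lemma \ref{lemprim} and continuity, it is therefore enough to treat the case in which $K$ is the convex hull of vectors
$$
v_j=e_j/L_j,\qquad j=1,\dots,m,
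$$
with $e_j\in\Z^{n-1}$ primitive and $L_j>\ell(e_j)$.

For each $j$, choose integral linear coordinates $(\theta_j,z_j)\in\T\times\T^{n-2}$ on $\T^{n-1}$ in which $e_j=\partial_{\theta_j}$. The circles $Z_j=\{z_j=0,\ y=j/m\}$ are pairwise disjoint. By Lemma \ref{lemstraight} there are a diffeomorphism $\chi$ isotopic to the identity, a neighborhood $D$ of $0$ in $\T^{n-2}$ and a number $0<\delta<1/(4m)$ such that
\begin{equation}\label{eqtubes}
|v_j|_{\chi^*\rho}\leq1\qquad\text{on}\quad\{z_j\in D,\ |y-j/m|\leq\delta\}.
\end{equation}
Let $\alpha_j:\T\to[0,1]$ be smooth and supported in $\{|y-j/m|<\delta\}$, with $\alpha_j(j/m)=1$. Apply Lemma \ref{lemcover} with $d=n-2$, and define
$$
v(y)=\sum_{j=1}^m\alpha_j(y)\,v_j,\qquad U_i=\sum_{j=1}^m\alpha_j(y)\,b_i(z_j)\,v_j\quad(i=1,\dots,N).
$$

Each $U_i$ is slow. To see this, let $\kappa_i^s$ be an isotopy from the identity to $\kappa_i$. Let $s_j:\T\to[0,1]$ be smooth, equal to $1$ on $\{|y-j/m|\leq\delta\}$ and supported in $\{|y-j/m|<2\delta\}$. On the slab $\{|y-j/m|<2\delta\}$ consider the map
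$$
(\theta_j,z_j,y)\longmapsto\big(\theta_j,\kappa_i^{s_j(y)}(z_j),y\big).
$$
The slabs are disjoint, so these maps, extended by the identity, form a diffeomorphism of $\T^n$ isotopic to the identity. It sends $U_i$ to $\sum_j\alpha_j(y)\,b_i(\kappa_i^{-1}z_j)\,v_j$, whose norm for $\chi^*\rho$ is at most $1$ by (\ref{eqtubes}).

The Hamiltonians $P_{U_i}$ commute. Indeed, on the $j$-th slab they are functions of $(z_j,y,p_{\theta_j})$, and they are supported in the union of the slabs. Their sum is $(N-d)S$, where $S=\xi\cdot v(y)$. By (\ref{eqslow}) and Lemma \ref{lemprop} we get $(N-d)\,\Gamma(S)\leq N$. Since $S$ does not depend on $N$, it follows that $\Gamma(S)\leq1$.

Finally, $v(j/m)=v_j$, so $K$ is contained in the convex hull of $v(\T)$. Monotonicity and Proposition \ref{propshear} give $\Gamma(h_K)\leq\Gamma(S)\leq1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corshear}]
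The element $g$ is generated by $S=\xi\cdot v(y)$. By Proposition \ref{propshear} and Theorem \ref{thmB}, $\gamma(f,g)$ is the maximum of the stable norm on the convex hull of $v(\T)$, and this maximum is attained on $v(\T)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

It remains to approximate a symmetric convex body by an average of its hyperplane sections.

\begin{Lem}\label{lemJohn}
Let $B$ be the unit ball of a norm $\|\cdot\|$ on $\R^n$. There are finitely many linear hyperplanes $E_i$ and weights $c_i>0$, with $\sum_ic_i=1$, such that
$$
\frac{\sqrt n-1}{\sqrt n+1}\;h_B\ \leq\ \sum_ic_i\,h_{B\cap E_i}.
$$
\end{Lem}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the inner product whose unit ball is the ellipsoid of least volume containing $B$. By John's theorem \cite{John} there are vectors $u_i\in B$ with $\langle u_i,u_i\rangle=1$, and weights $c_i>0$ with sum $1$, such that
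$$
\sum_ic_i\langle v,u_i\rangle^2=\frac1n\,\langle v,v\rangle\qquad\text{for all } v\in\R^n.
$$
Let $E_i$ be the orthogonal complement of $u_i$. Given $v\in B$, put $t_i=\langle v,u_i\rangle$ and
$$
v_i=\frac{v-t_iu_i}{1+|t_i|}.
$$
Then $v_i\in B\cap E_i$ and $\|v-v_i\|\leq2|t_i|/(1+|t_i|)$. The Cauchy--Schwarz inequality gives $\sum_ic_i|t_i|\leq1/\sqrt n$. Since $t\mapsto t/(1+t)$ is increasing and concave,
$$
\Big\|v-\sum_ic_iv_i\Big\|\leq\frac2{\sqrt n+1}.
$$
Hence $h_B\leq\sum_ic_i\,h_{B\cap E_i}+\frac2{\sqrt n+1}\,h_B$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $K$ be the unit ball of $\rho_0$, so that $\gamma(f,g)=\Gamma(h_K)$ and $\Lambda=\max_K\|\cdot\|$. The lower bound is (\ref{eqlower}).

Let $B$ be the unit ball of the stable norm. Since $K\subset\Lambda B$, we have $\Gamma(h_K)\leq\Lambda\,\Gamma(h_B)$. By Theorem \ref{thmB}, $\Gamma(h_{B\cap E})=1$ for every linear hyperplane $E$. Lemma \ref{lemJohn}, together with the monotonicity and subadditivity of $\Gamma$, now gives
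$$
\frac{\sqrt n-1}{\sqrt n+1}\;\Gamma(h_B)\leq\sum_ic_i\,\Gamma(h_{B\cap E_i})=1,
$$
and the upper bound follows.
\end{proof}

\begin{Rem}
For $n=3$, the proof of Theorem \ref{thmA} still shows that $\gamma(f,\tau_e)$ is at most the length of any embedded loop isotopic to a straight circle in the primitive class $e$. We do not know whether $\gamma(f,\tau_e)=\|e\|$ when all the nearly minimizing loops are knotted.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{EP} Y Eliashberg, L Polterovich, {\it Partially ordered groups and geometry of contact transformations}, Geom. Funct. Anal. 10 (2000) 1448--1476, arXiv:math/9910065.

\bibitem{FM} B Farb, D Margalit, {\it A primer on mapping class groups}, Princeton University Press (2012).

\bibitem{FHS} M Freedman, J Hass, P Scott, {\it Closed geodesics on surfaces}, Bull. London Math. Soc. 14 (1982) 385--391.

\bibitem{Gromov} M Gromov, {\it Metric structures for Riemannian and non-Riemannian spaces}, Progress in Mathematics 152, Birkh\"auser (1999).

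\bibitem{Hirsch} M\,W Hirsch, {\it Differential topology}, Graduate Texts in Mathematics 33, Springer (1976).

\bibitem{John} F John, {\it Extremum problems with inequalities as subsidiary conditions}, in: Studies and essays presented to R Courant on his 60th birthday, Interscience (1948) 187--204.

\bibitem{Nakamura} L Nakamura, {\it A new metric on the contactomorphism group of orderable contact manifolds}, arXiv:2307.10905.

\bibitem{Ostrand} P\,A Ostrand, {\it Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. 71 (1965) 619--622.

\bibitem{Polterovich} L Polterovich, {\it Hamiltonian loops from the ergodic point of view}, J. Eur. Math. Soc. 1 (1999) 87--107.

\bibitem{PS} L Polterovich, K\,F Siburg, {\it On the asymptotic geometry of area-preserving maps}, Math. Res. Lett. 7 (2000) 233--243.

\bibitem{RZ} D Rosen, J Zhang, {\it Relative growth rate and contact Banach--Mazur distance}, arXiv:2001.05094.

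\bibitem{Shelukhin} E Shelukhin, {\it The Hofer norm of a contactomorphism}, J. Symplectic Geom. 15 (2017) 1173--1208, arXiv:1411.1457.

\bibitem{Viterbo} C Viterbo, {\it Symplectic homogenization}, arXiv:0801.0206.

\end{thebibliography}

\end{document}
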